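\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\APic}{APic}
\newcommand{\cl}[1]{\langle #1\rangle}
\title{A Short Proof of the Casanellas--Hartshorne Theorem on Gorenstein Biliaison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a normal arithmetically Cohen--Macaulay (ACM) projective scheme.
A theorem of Casanellas and Hartshorne decides, by two conditions on ACM sheaves,
whether the codimension two ACM subschemes of $X$ form a single Gorenstein
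biliaison class. We give a short proof, based on one induction in which only free
submodules are moved. The proof also shows what each condition means separately.
The first says that the ideal of every such subscheme has a two-term resolution by
layered modules. The second concerns a subquotient of a Grothendieck group, which
classifies the biliaison classes having such a resolution.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Since the work of Rao, liaison in codimension two has been studied by way of
sheaves; see \cite{M} for an account. On a normal ACM scheme $X$ one can make
biliaisons on any ACM divisor, not just on hypersurface sections. The resulting
relation is called Gorenstein biliaison. The sheaves that govern it are the
\emph{layered} ones, which are successive extensions of rank one ACM sheaves.

Casanellas and Hartshorne \cite[4.2, 4.3]{CH} compared the statement (A), that the
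codimension two ACM subschemes of $X$ form one class, with two statements (B) and
(C) about layered sheaves. They showed that (A) implies (B) and (C). They proved
the converse when $X$ is arithmetically Gorenstein, and when its divisor class
group is generated as a monoid by rank one ACM sheaves. The purpose of this paper
is to give a simpler proof of these results (\ref{main}).

Most of the work in \cite{CH} lies in the converse. There one starts from a
sequence $0\to\mathcal E\to\mathcal N\to\mathcal I_V(a)\to0$ with $\mathcal E$
layered, and carries out each relation of a Grothendieck group by moving
$\mathcal E$ inside $\mathcal N$. This requires taking $\mathcal E$ apart into its
layers \cite[3.2--3.4]{CH}, and then putting layers together again in a different
way, for which maps to $\mathcal N$ have to be extended from subsheaves
\cite[4.5, 4.6]{CH}.

We never move a layered submodule. Call two modules \emph{adjacent} if they become
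isomorphic after dividing by rank one maximal Cohen--Macaulay submodules that agree
up to twist. For ideals this is exactly an elementary biliaison (\ref{elem}). One
induction shows that adjacent modules of any rank have equivalent Bourbaki
subschemes (\ref{key}). It moves only free submodules, and these lift along every
surjection, so there is no extension problem. An extension by a rank one layer is
visibly adjacent to the split extension, so the Grothendieck group can be handled
by its universal property (\ref{hom}). The rest consists of fibre products and one
pushout. We use neither Rao's theorem nor any result of \cite{CH}. The argument
also gives the meaning of the two conditions separately, (\ref{classes}) and
(\ref{condB}), for every normal ACM scheme $X$.

Several ingredients come from earlier work. The link between Bourbaki sequences and
even linkage was studied by Herzog and K\"uhl \cite{HK}. Exchanging one basis
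element for a general one is the device of \cite[2.5, 2.9]{H1}, also used in
\cite[3.3, 3.4]{CH}. When the two submodules are free, adjacency is essentially
Zhang's elementary biliaison of sheaves \cite{Z}. Lemma \ref{chi} is a Schanuel
argument like \cite[4.1]{CH}, and the pushout in (\ref{condB}) is the
Cohen--Macaulay approximation of Auslander and Buchweitz \cite{AB}. Hartshorne,
Migliore and Nagel \cite[\S3]{HMN} studied direct sums in Gorenstein biliaison,
taking \cite[3.1]{CH} as their starting point. For the parallel theory of
Gorenstein liaison, which we do not treat, see \cite{CDH} and the recent paper
\cite{So}.

Sections 1 and 2 fix the language and recall standard facts. The induction is in
Section 3 and the main theorem in Section 4. In Section 5 we recover some further
results of \cite{CH}.

\section{Biliaison}

Throughout, $X\subseteq\mathbb P^n_k$ is a normal ACM scheme of dimension $\ge2$
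over an algebraically closed field, with hyperplane class $H$. Its homogeneous
coordinate ring $S=H^0_*(\mathcal O_X)$ is a normal Cohen--Macaulay domain of
dimension $d\ge3$, with irrelevant ideal $\mathfrak m$. Modules are finitely
generated and graded, and maps have degree zero. We write MCM for maximal
Cohen--Macaulay, and count the zero module as MCM. We often use the depth lemma
\cite[1.2.9]{BH}: if $0\to M'\to M\to M''\to0$ is exact and the depths are
$t',t,t''$, then
\[
t\ge\min(t',t''),\qquad t''\ge\min(t,t'-1),\qquad t'\ge\min(t,t''+1).
\]

The letters $V,W$ denote nonempty closed subschemes of $X$ of pure codimension two
without embedded components, and $I_V\subset S$ is the saturated ideal of $V$. By
the depth lemma, $V$ is ACM if and only if $\depth I_V\ge d-1$. Likewise the ideals
of the ACM divisors $Y\subset X$ are exactly the nonzero proper ideals that are MCM
modules.

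\begin{definition}
The subschemes $V,V'$ are related by an \emph{elementary biliaison} on $X$ if they
lie on an ACM divisor $Y\subset X$ and
$\mathcal I_{V',Y}\cong\mathcal I_{V,Y}(-m)$ for some $m\in\mathbb Z$. In the
language of generalized divisors this says $V'\sim V+mH$ on $Y$ \cite[2.4]{H2}.
These moves generate the equivalence relation of \emph{Gorenstein biliaison} on
$X$, written $V\approx V'$. (The usual requirement that $Y$ be generically
Gorenstein is automatic, because $X$ is regular in codimension one.)
\end{definition}

\begin{definition}
Two modules $N,N'$ are \emph{adjacent} if there are rank one MCM submodules
$L\subseteq N$ and $L'\subseteq N'$, isomorphic up to twist, with $N/L\cong N'/L'$.
The common quotient may have torsion.
\end{definition}

\begin{lemma}\label{elem}
The subschemes $V,V'$ are related by an elementary biliaison if and only if
$I_V(a)$ and $I_{V'}(a')$ are adjacent for some $a,a'\in\mathbb Z$.
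\end{lemma}

\begin{proof}
If $Y\supset V$ is an ACM divisor, then $H^1_*(\mathcal I_Y)=0$, so
$H^0_*(\mathcal I_{V,Y})=I_V/I_Y$. Thus an elementary biliaison on $Y$ gives
$I_{V'}/I_Y\cong(I_V/I_Y)(-m)$, which is an adjacency.

Conversely, an adjacency has the form $(I_V/I_Y)(a)\cong(I_{V'}/I_{Y'})(a')$ for
ACM divisors $Y\supset V$ and $Y'\supset V'$. The associated primes of $S/I_Y$ have
height one, so none contains $I_V$. Hence the left side has annihilator $I_Y$.
Similarly the right side has annihilator $I_{Y'}$. So $Y=Y'$, and passing to
sheaves gives an elementary biliaison.
\end{proof}

\section{ACM sheaves and Bourbaki sequences}

An \emph{ACM sheaf} is a coherent sheaf $\mathcal E$ with MCM stalks and with
$H^i_*(\mathcal E)=0$ for $0<i<\dim X$. By the local cohomology criterion for
depth, $H^0_*$ identifies ACM sheaves with MCM modules. Short exact sequences
correspond, since $H^1_*(\mathcal E)=0$. We therefore work with modules.

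\begin{definition}
A module is \emph{layered} if it has a finite filtration whose quotients, the
\emph{layers}, are MCM modules of rank one.
\end{definition}

Layered modules are MCM. Free modules are layered, and so is an extension of two
layered modules.

Let $\APic X$ be the divisor class group of $X$, which is the Picard group of its
regular locus. On that locus every coherent sheaf has a determinant. We write
$c(M)\in\APic X/\mathbb ZH$ for the class of the determinant of $\widetilde M$. It
is additive in short exact sequences and unchanged by twists. The module $M$ is
\emph{orientable} if $c(M)=0$.

\begin{definition}
A module $M$ is \emph{admissible} if it is torsion-free and
$\depth M_{\mathfrak p}\ge2$ for all primes $\mathfrak p$ of height $\ge3$.
(Compare condition $T$ of \cite[1.6]{H1}.)
\end{definition}

MCM modules are admissible. By the depth lemma, so are extensions of admissible
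modules, and torsion-free quotients of admissible modules by MCM submodules. An
orientable torsion-free module of rank one embeds in its double dual $S(a)$, so it
is either free or of the form $I(a)$ with $I$ a proper ideal of height $\ge2$. Such
an $I$ is admissible exactly when $S/I$ has no associated prime of height $\ge3$.
Thus \emph{the modules $I_V(a)$ are precisely the admissible orientable modules of
rank one that are not free.}

A \emph{Bourbaki sequence} for a module $N$ is an exact sequence
\[
0\to F\to N\to I_V(a)\to0
\]
with $F$ free, possibly zero. The next lemma is a graded form of Bourbaki's theorem
\cite[VII, \S4.9]{B}, with the usual proof.

\begin{lemma}\label{general}
Let $N$ be admissible and orientable of rank $\ge2$. For $b\gg0$ and general
$s\in N_b$, the module $N/Ss$ is admissible, orientable and not free. Consequently
$N$ has a Bourbaki sequence.
\end{lemma}

\begin{proof}
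Take $b$ larger than the degrees of a set of generators of $N$. Then $N_b$ lies in
$\mathfrak mN$ and generates $\widetilde N(b)$. This sheaf is locally free on an
open set $U$ whose complement has codimension $\ge2$. Vanishing at a given closed
point of $U$ imposes $\rank N\ge2$ independent linear conditions on $s$. Counting
dimensions in $N_b\times U$, we see that a general $s$ is part of a local basis of
$\widetilde N(b)$ away from a closed subset of $X$ of codimension $\ge2$.

Suppose $fx=gs$, with $x\in N$ and $f,g\in S$ homogeneous and $f\ne0$. Then $g/f$
is regular away from that closed subset. By normality $g/f\in S$, so $x\in Ss$.
Thus $N/Ss$ is torsion-free, hence admissible, and it is clearly orientable. If it
were free, $Ss$ would be a direct summand of $N$, contradicting
$0\ne s\in\mathfrak mN$. Repeating the construction until the rank is one gives a
Bourbaki sequence.
\end{proof}

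\section{A criterion for biliaison}

The following proposition is the heart of the proof.

\begin{proposition}\label{key}
Suppose that $N$ and $N'$ are adjacent and have Bourbaki sequences
\[
0\to F\to N\to I_V(a)\to0,\qquad 0\to F'\to N'\to I_{V'}(a')\to0.
\]
Then $V\approx V'$.
\end{proposition}

\begin{proof}
Let $M=N/L\cong N'/L'$ be the common quotient. The modules $M,F,F'$ have the same
rank $r$, and we use induction on $r$. The case $r=0$ is (\ref{elem}).

Let $r>0$, and split off basis elements: $F=F_0\oplus Se$ and $F'=F_0'\oplus Se'$.
Then $N/F_0$ is an extension of $I_V(a)$ by $Se$, so it is admissible and
orientable of rank two. The same holds for $N'/F'_0$. Choose a general element
$(s,s')$ of large degree in the fibre product $N\times_MN'$. The fibre product maps
onto both $N$ and $N'$, so each of the following holds on a dense open set of
choices:
\begin{itemize}
\item[(i)] $N/(F_0+Ss)\cong I_W(m)$ and $N'/(F'_0+Ss')\cong I_{W'}(m')$ for some
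$W,W',m,m'$. This is (\ref{general}) for $N/F_0$ and $N'/F_0'$.
\item[(ii)] The images of $(s,s')$ in $N/F$, in $N'/F'$ and in $M$ are not torsion
elements. Indeed, these three modules have positive rank.
\end{itemize}

By (ii) the sum $F_0+Se+Ss$ is direct. So $N/(F+Ss)$ is the quotient of $N/F$ by a
copy of $Ss$, and also the quotient of $N/(F_0+Ss)$ by a copy of $Se$. Thus
$I_V(a)$ and $I_W(m)$ are adjacent, and $V\approx W$ by (\ref{elem}). In the same
way $V'\approx W'$.

By (ii) again, $L$ embeds in $N/Ss$ and $L'$ embeds in $N'/Ss'$. Both quotients are
$M/S\bar s$, where $\bar s$ is the common image of $s$ and $s'$. So $N/Ss$ and
$N'/Ss'$ are adjacent. They have the Bourbaki sequences
\[
0\to F_0\to N/Ss\to I_W(m)\to0,\qquad 0\to F'_0\to N'/Ss'\to I_{W'}(m')\to0,
\]
and $W\approx W'$ by induction.
\end{proof}

\begin{definition}
Consider the equivalence relation on isomorphism classes of admissible modules
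generated by adjacency and by the moves $N\leftrightarrow N\oplus S$. Let $\Lambda$
be the set of classes and $\cl N$ the class of $N$. Both kinds of move are
preserved by adding a direct summand. So $\Lambda$ is a commutative monoid, with
$\cl N+\cl{N'}=\cl{N\oplus N'}$ and $\cl S=0$.
\end{definition}

\begin{theorem}\label{criterion}
We have $V\approx V'$ if and only if $\cl{I_V(a)}=\cl{I_{V'}(a')}$ for some
$a,a'\in\mathbb Z$.
\end{theorem}

\begin{proof}
Necessity follows from (\ref{elem}), since adjacency is preserved by twisting both
modules. Conversely, join $I_V(a)$ to $I_{V'}(a')$ by a chain of moves, and add
$S^2$ to every term. The moves preserve $c$, so all terms are now orientable of
rank $\ge2$. By (\ref{general}) each has a Bourbaki sequence. Each is also adjacent
to itself, by way of any nonzero cyclic submodule. So by (\ref{key}) each term
determines a biliaison class, independent of the sequence chosen.

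This class is unchanged by an adjacency, again by (\ref{key}). It is unchanged in
passing from $N$ to $N\oplus S$, because we can add $S$ to $F$ as well. At the two
ends of the chain it is the class of $V$ and the class of $V'$.
\end{proof}

Following \cite{CH}, let $G'$ be the abelian group with a generator $[E]$ for each
layered module $E$, and with relations $[E(1)]=[E]$ and $[E]=[E']+[E'']$ for each
exact sequence $0\to E'\to E\to E''\to0$ of layered modules. Put
$\overline G=G'/\mathbb Z[S]$.

\begin{lemma}\label{hom}
Let $E$ be a layered module.
\begin{itemize}
\item[\rm a)] If $0\to E\to N\to M\to0$ is exact and $M$ is admissible, then
$\cl N=\cl E+\cl M$.
\item[\rm b)] There is an exact sequence $0\to E\to F\to Q\to0$ with $F$ free and
$Q$ admissible.
\item[\rm c)] The rule $[E]\mapsto\cl E$ defines a homomorphism $\varphi$ from
$\overline G$ to the group of invertible elements of $\Lambda$.
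\end{itemize}
\end{lemma}

\begin{proof}
a) We may assume $E\ne0$. Let $L\subseteq E$ be its first layer. The module $N/L$
is an extension of $M$ by $E/L$, so it is admissible. Now $N$ is adjacent to
$L\oplus N/L$, and $E$ is adjacent to $L\oplus E/L$. By induction on $\rank E$,
\[
\cl N=\cl L+\cl{N/L}=\cl L+\cl{E/L}+\cl M=\cl E+\cl M.
\]

b) An MCM module over a normal domain is reflexive \cite[1.4.1]{BH}. So dualizing a
free presentation of $E^*=\Hom(E,S)$ gives an exact sequence $0\to E\to F\to F'$
with $F,F'$ free. Then $Q=F/E$ is torsion-free, hence admissible.

c) A rank one MCM module is adjacent to each of its twists, with common quotient
zero. By a), $\cl E$ is the sum of the classes of its layers. Hence
$\cl{E(1)}=\cl E$, and free modules have class $0$. By a) and b) we get
$\cl E+\cl Q=0$, so $\cl E$ is invertible. The remaining relations of $\overline G$
hold by a).
\end{proof}

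\section{The main theorem}

Here are the three conditions of \cite[\S4]{CH}, stated for modules.
\begin{quote}
\begin{itemize}
\item[(A)] The codimension two ACM subschemes of $X$ all lie in one Gorenstein
biliaison class on $X$.
\item[(B)] Every orientable MCM module is the quotient of a layered module by a
layered submodule.
\item[(C)] Every orientable layered module $E$ satisfies $[E]=(\rank E)[S]$ in
$G'$.
\end{itemize}
\end{quote}
We will relate (C) to the group
\[
\Gamma=\ker\bigl(c:\overline G\to\APic X/\mathbb ZH\bigr).
\]

\begin{definition}
A module $M$, possibly with torsion, is \emph{resolvable} if there is an exact
sequence $0\to E_1\to E_0\to M\to0$ with $E_0,E_1$ layered. We then put
$\chi(M)=[E_0]-[E_1]\in\overline G$.
\end{definition}

Both notions are unchanged by twists, and $c(\chi(M))=c(M)$. Condition (B) says
that orientable MCM modules are resolvable.

\begin{lemma}\label{chi}
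The element $\chi(M)$ does not depend on the resolution. If $0\to E\to N\to M\to0$
is exact with $E$ layered, then $N$ is resolvable if and only if $M$ is, and in
that case $\chi(N)=[E]+\chi(M)$.
\end{lemma}

\begin{proof}
Given two resolutions $E_\bullet,E'_\bullet$ of $M$, the module $E_0\times_ME_0'$
is an extension of $E_0$ by $E_1'$, and also of $E_0'$ by $E_1$. So it is layered,
and $[E_0]+[E_1']=[E_0']+[E_1]$.

If $E_\bullet$ resolves $N$, the kernel of $E_0\to N\to M$ is an extension of $E$
by $E_1$. This gives a resolution of $M$, and the formula. If $E_\bullet$ resolves
$M$, then $E_0\times_MN$ is an extension of $E_0$ by $E$, and it maps onto $N$ with
kernel $E_1$.
\end{proof}

\begin{proposition}\label{classes}
Resolvability of $I_V$ depends only on the biliaison class of $V$, and implies that
$V$ is ACM. The map $V\mapsto\chi(I_V)$ is a bijection from the set of biliaison
classes with resolvable ideal onto $\Gamma$.
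\end{proposition}

\begin{proof}
By (\ref{chi}), if one of two adjacent modules is resolvable, then so is the other,
with the same $\chi$. So by (\ref{elem}) both resolvability and $\chi(I_V)$ depend
only on the class of $V$. A resolvable module has depth $\ge d-1$, so $V$ is ACM.
Also $\chi(I_V)\in\Gamma$, because $I_V$ is orientable.

Applying (\ref{hom}) to a resolution gives $\cl{I_V}=\varphi(\chi(I_V))$. Hence the
map is injective by (\ref{criterion}).

Given $\gamma\in\Gamma$, write $\gamma=[E']-[E]$ with $E,E'$ layered, and take
$Q=F/E$ as in (\ref{hom})b). The module $E'\oplus Q\oplus S^2$ is admissible and
resolvable with $\chi=\gamma$, so it is orientable. By (\ref{general}) it has a
Bourbaki sequence, and by (\ref{chi}) the resulting ideal $I_V$ is resolvable with
$\chi(I_V)=\gamma$.
\end{proof}

\begin{proposition}\label{condB}
Condition {\rm(B)} holds if and only if $I_V$ is resolvable for every codimension
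two ACM subscheme $V$.
\end{proposition}

\begin{proof}
Suppose these ideals are resolvable, and let $E$ be an orientable MCM module. In a
Bourbaki sequence for $E\oplus S^2$ we have $\depth I_V\ge d-1$, so $V$ is ACM. By
(\ref{chi}), $E\oplus S^2$ is resolvable, and therefore so is $E$.

Conversely, assume (B) and let $V$ be ACM. Recall that the canonical module
$\omega$ is MCM of rank one, and that $\Hom(-,\omega)$ is an exact duality on MCM
modules \cite[3.3.10 and \S3.6]{BH}. Write $I_V=F/K$ with $F$ free, so that $K$ is
MCM. Dualizing a surjection from a free module onto $\Hom(K,\omega)$ gives
$0\to K\to D\to K'\to0$, where $K'$ is MCM and $D$ is a direct sum of twists of
$\omega$. In particular $D$ is layered. The pushout $N$ of $F\leftarrow K\to D$ is
an extension of $K'$ by $F$, so it is MCM, and there is an exact sequence
\[
0\to D\to N\to I_V\to0.
\]

Let $Z$ be the kernel of a surjection from a free module onto $D$. It is MCM, with
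$c(Z)=-c(D)=-c(N)$. So $D\oplus Z$ and $N\oplus Z$ are resolvable by (B). Dividing
each by $D$ and using (\ref{chi}), we find that $Z$ and $I_V\oplus Z$ are
resolvable. A resolution $E_\bullet$ of $Z$ gives
\[
0\to E_1\to I_V\oplus E_0\to I_V\oplus Z\to0.
\]
By (\ref{chi}) once more, $I_V\oplus E_0$ is resolvable, and hence so is $I_V$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a normal ACM projective scheme of dimension $\ge2$. Then {\rm(A)} holds
if and only if {\rm(B)} holds and $\Gamma=0$. In particular:
\begin{itemize}
\item[\rm 1)] {\rm(A)} implies {\rm(B)} and {\rm(C)}.
\item[\rm 2)] {\rm(B)} and {\rm(C)} together imply {\rm(A)}, provided that {\rm a)}
$X$ is arithmetically Gorenstein, or {\rm b)} the rank one ACM sheaves generate
$\APic X$ as a monoid.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{classes}) there is at least one class with resolvable ideal, and every
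such class consists of ACM subschemes. So (A) says that every ACM subscheme $V$ has
resolvable ideal and that there is only one such class. By (\ref{condB}) and
(\ref{classes}), this means that (B) holds and $\Gamma=0$.

1) If $\Gamma=0$ and $E$ is orientable and layered, then $[E]=m[S]$ in $G'$ for
some $m$. Taking ranks gives $m=\rank E$.

2) We show that (C) implies $\Gamma=0$. Let $[E]-[E']\in\Gamma$, so that
$c(E)=c(E')$. There is a layered module $E''$ with $c(E'')=-c(E)$. In case a) take
the direct sum of the duals of the layers of $E$; these are MCM because $\omega$ is
a twist of $S$. In case b) the hypothesis provides a suitable direct sum of rank
one MCM modules. By (C), both $[E\oplus E'']$ and $[E'\oplus E'']$ vanish in
$\overline G$, and so does their difference $[E]-[E']$.
\end{proof}

\begin{remark}
Parts 1) and 2) are \cite[4.2]{CH} and \cite[4.3]{CH}. In \cite[\S4]{CH} the
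vanishing of $\Gamma$ is mentioned as another form of (C). We have checked that the
two agree only under a) or b). If (C) is read as $\Gamma=0$, the theorem shows that
neither hypothesis is needed.
\end{remark}

\begin{remark}
All our biliaisons pass through nonempty subschemes. Admitting the empty scheme,
with ideal $S$, does not change the relation among the nonempty ones. Indeed, the
first half of the proof of (\ref{elem}) still applies, and then (\ref{criterion})
supplies a chain of nonempty subschemes.
\end{remark}

\section{Applications}

Some other results of \cite{CH} follow quickly. Nothing in this section is needed
for the main theorem.

\begin{example}
Suppose $N/E\cong I_V(a)$ and $N/E'\cong I_{V'}(a')$, where $E,E'$ are layered and
$[E]=[E']$ in $\overline G$. By (\ref{hom}), both quotients have class
$\cl N+\varphi(-[E])$. Hence $V\approx V'$ by (\ref{criterion}). The case where $E$
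and $E'$ have the same layers, up to twist and order, is the harder implication of
\cite[3.1]{CH}.
\end{example}

\begin{example}
Let $X\cong\mathbb P^2$ be the Veronese surface in $\mathbb P^5$. Its layered
sheaves are the direct sums of line bundles, and short exact sequences of these
split. So $\overline G\cong\mathbb Z$, by counting summands of odd degree, and $c$
is reduction modulo $2$. The ideal sheaf of any zero-scheme in $\mathbb P^2$ has a
two-term resolution by sums of line bundles. By (\ref{classes}), the biliaison
classes of zero-schemes on $X$ correspond to $\Gamma=2\mathbb Z$. This is
\cite[5.6]{CH}, obtained without classifying the ACM sheaves of higher rank.
\end{example}

\begin{theorem}[{\cite[4.7]{CH}}]
Let $X$ be a normal arithmetically Gorenstein three-fold satisfying {\rm(C)}, on
which every orientable ACM sheaf is layered. For locally Cohen--Macaulay curves
$V,V'\subset X$, we have $V\approx V'$ exactly when the Rao modules
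$H^1_*(\mathcal I_V)$ and $H^1_*(\mathcal I_{V'})$ agree up to twist.
\end{theorem}

\begin{proof}
If $Y\supset V$ is an ACM divisor, then
$H^1_*(\mathcal I_V)=H^1_*(\mathcal I_{V,Y})$. So biliaison preserves the Rao
module up to twist.

For the converse, let $I=I_V(a)$. By local duality, $\Ext^i(I,S)=0$ for $i\ge3$,
and $A=\Ext^2(I,S)$ is a twist of the $k$-dual of the Rao module, so it has finite
length. By (\ref{criterion}) it suffices to show that $\cl I$ depends only on $A$.
We use the comparison map from the proof of \cite[4.7]{CH}.

Let $R_\bullet$ be the minimal free resolution of $A$, and let $N_A$ be the
cokernel of $R_1^*\to R_2^*$. Since $\Ext^i(A,S)=0$ for $i\le3$, the sequence
\[
0\to R_0^*\to R_1^*\to R_2^*\to N_A\to0
\]
is exact. The module $N_A$ is orientable, locally free away from $\mathfrak m$, and
of depth $\ge2$, hence admissible. For $i>0$, the module $\Ext^i(N_A,S)$ is $A$ if
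$i=2$ and zero otherwise.

Generators of $\Ext^1(I,S)$ define an extension $0\to F\to N\to I\to0$ with $F$
free, such that the $\Ext^i(N,S)$, $i>0$, have these same values. Choose an exact
sequence $0\to K\to P_1\to P_0\to N\to0$ with $P_0,P_1$ free. Then
$P_0^*\to P_1^*\to K^*\to A\to0$ is exact, so it receives a map from
$R_2\to R_1\to R_0\to A\to0$ lifting the identity of $A$. Dualizing gives a map
$N\to N_A$ that induces isomorphisms on $\Ext^i(-,S)$ for all $i>0$.

The kernel $E$ of the resulting surjection $N\oplus R_2^*\to N_A$ therefore has
$\Ext^i(E,S)=0$ for $i>0$. So $E$ is MCM. It is also orientable, hence layered, and
$\cl E=0$ by (C) and (\ref{hom})c). Now (\ref{hom})a) gives
$\cl I=\cl N=\cl{N_A}$.
\end{proof}

\end{document}
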